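\documentclass[runningheads,letterpaper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\vsi}{\bm{\sigma}}

\title{A Simple Hardness Proof for\\ Malicious Bayesian Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Hardness Proof for Malicious Bayesian Congestion Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Gairing's theorem that the existence of a pure Bayesian Nash equilibrium in a \emph{malicious Bayesian congestion game} is \NP-complete to decide. The theorem concerns singleton strategies and linear latency functions, and it has two cases: all players share one probability of being malicious, or just one player can be malicious.

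We obtain both cases from a single reduction from three-dimensional matching. Every resource has the latency function $f(\delta)=\delta$, so there are no slopes to tune, and the theorem extends to identical resources. The equilibrium that belongs to a matching is written down explicitly. A variant of the reduction yields the bounded-degree version of the theorem.
\end{abstract}

\section{Introduction}
\label{s:intro}

\textbf{Motivation and Framework.}
Selfish players who share congestible resources can always settle on a pure Nash equilibrium~\cite{Ros73}. One participant who wants to harm the others may destroy this stability: she follows a selfish player to a resource, her victim moves away, and the chase starts again. Gairing~\cite{Gai08} studied this effect in \emph{malicious Bayesian congestion games}, where each player is either selfish or malicious and the others know only the probabilities. His main theorem says that it is \NP-complete to recognize the games of this kind that have a pure equilibrium.

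\medskip\noindent
\textbf{Contribution.}
We prove this theorem, with the additional restriction that all resources are identical (Theorem~\ref{t:main}). The idea is to give some players access to a \emph{pool} of resources that is too large ever to fill up. None of these players will share a resource, because an empty one is always available. None of them can stay in the pool either, because a malicious \emph{hunter} would follow. So they have to occupy resources of their own outside the pool, and this constraint expresses three-dimensional matching directly.

The only earlier proof that we know is the one in~\cite{Gai08}. Ours dispenses with the following parts of it.
\begin{itemize}
\item
\emph{The auxiliary theorems.} That proof needs a bounded-occurrence version of satisfiability~\cite{Tov84} to keep the loads small, and it applies Rosenthal's existence theorem~\cite{Ros73} to a subgame to place the clause players. We start from unrestricted three-dimensional matching, and the matching itself tells every player where to go.
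\item
\emph{The slopes and the relay.} That proof uses three slopes, one depending on the probability of malice and one on the size of the formula. An extra player and an extra resource pass a conflict in the formula on to the chase. We use slope $1$ throughout and need no relay.
\item
\emph{The location of the malicious types.} To extract a solution from an equilibrium, that proof first determines where the malicious types are. In this direction we use the incentives of only one of them.
\item
\emph{The second construction.} There, the case of one malicious player is handled by a modified game. Here, the two cases differ only in the probabilities, and one argument covers both.
\end{itemize}
The pool makes some strategy sets large. Replacing it by a path, we also recover the bounded-degree refinement \cite[Theorem~2]{Gai08}, whose proof is sketched there (Theorem~\ref{t:bounded}). For one malicious player, we lower its bound on the number of strategies per player from four to three.

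\medskip\noindent
\textbf{Related Work.}
We keep three ideas from Gairing~\cite{Gai08}: instability is caused by a chase, a solution is encoded by players who refuse to share a resource, and unwanted malicious types are drawn to a resource with an immobile occupant. The path in Theorem~\ref{t:bounded} is a variant of his binary tree. Hoefer and Skopalik~\cite{HS08} use an encoding of satisfiability similar to Gairing's for congestion games with altruists.

Our encoding of matchings is adapted from the hardness proofs of Lenstra, Shmoys and Tardos~\cite{LST90} for scheduling on unrelated machines. They have a machine for each triple and a job for each element of two of the three ground sets, while dummy jobs block the triples outside the matching. The reason this encoding helps here is that, in a solution, the player of an element meets exactly one other player on \emph{each} of her triples. She therefore has no reason to move.

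Malicious players in non-atomic congestion games are treated by Babaioff, Kleinberg and Papadimitriou~\cite{BKP09}. For explicitly represented Bayesian games, hardness of pure equilibrium existence is due to Conitzer and Sandholm~\cite{CS03}.

\section{Model}
\label{s:model}

\subsection{Malicious Bayesian Congestion Games}

\textbf{Instance.}
We use the model of~\cite{Gai08}. A game has a finite set $\N$ of \emph{players} and a finite set $E$ of \emph{resources}. Player $u$ has a \emph{strategy set} $S_u\subseteq 2^E$ and is malicious with \emph{type probability} $p_u$. Resource $e$ has a linear \emph{latency function} $f_e(\delta)=a_e\cdot\delta$ with \emph{slope} $a_e\ge0$. In the input, strategy sets are listed explicitly and all numbers are rational.

\medskip\noindent
\textbf{Strategy Profiles.}
Player $u$ is represented by two \emph{type-agents}, or \emph{agents} for short: a selfish agent $u^s$ of \emph{weight} $1-p_u$ and a malicious agent $u^m$ of weight $p_u$. A \emph{pure strategy profile} $\vsi$ gives them strategies $\sigma(u^s),\sigma(u^m)\in S_u$. Among the agents of players other than $u$ that use $e$, let $\delta_e(\vsi_{-u})$ be the total weight of the selfish ones and $\kappa_e(\vsi_{-u})$ that of the malicious ones.

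\medskip\noindent
\textbf{Private Cost and Social Cost.}
The \emph{private cost} paid by $u^s$ and the \emph{social cost} are
$$
 \PC_u(\vsi)=\sum_{e\in\sigma(u^s)} f_e\bigl(1+\delta_e(\vsi_{-u})+\kappa_e(\vsi_{-u})\bigr),
 \qquad
 \SC(\vsi)=\frac{\sum_{u}(1-p_u)\,\PC_u(\vsi)}{\sum_{u}(1-p_u)},
$$
where we assume that not all $p_u$ equal $1$.

\medskip\noindent
\textbf{Bayesian Nash Equilibria.}
Selfish agents minimize their private cost, and malicious agents maximize the social cost. An agent is \emph{satisfied} if her strategy is optimal given those of all other agents. A pure strategy profile that satisfies every agent is a \emph{pure Bayesian Nash equilibrium}, or simply an \emph{equilibrium}.

\subsection{Singleton Games}

In a \emph{singleton game} each strategy is a single resource, and we regard $S_u$ as a subset of $E$. We say that $u^s$ is \emph{alone} if no agent of positive weight that belongs to another player uses her resource.

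Placing $u^m$ on $e$ adds $p_u a_e$ to the cost of each selfish agent on $e$ other than $u^s$. Thus it adds $p_u a_e\delta_e(\vsi_{-u})$ to the numerator of $\SC$, and we get the following rule.
\begin{enumerate}
\item[(M)]
If $p_u>0$, then $u^m$ is satisfied exactly when her resource maximizes $a_e\cdot\delta_e(\vsi_{-u})$ over $e\in S_u$. If $p_u=0$, she is always satisfied.
\end{enumerate}

\section{Complexity of pure Bayesian Nash equilibria}
\label{s:complexity}

In this section, we prove Theorems~1 and~2 of~\cite{Gai08}, each in a slightly stronger form.

An instance of \textsc{3-Dimensional Matching} consists of disjoint sets $X,Y,Z$ of the same size $k$ and a set of triples $T\subseteq X\times Y\times Z$. The question is whether there is a \emph{perfect matching}, that is, a set $M\subseteq T$ that covers each element exactly once. This problem is \NP-complete~\cite{Kar72}. We may assume that each element lies in some triple, since otherwise the answer is no. We write $x(t)$ for the first coordinate of a triple $t$.

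\begin{theorem}
\label{t:main}
For malicious Bayesian congestion games with linear latency functions, the existence of a pure Bayesian Nash equilibrium is \NP-complete to decide. This remains true for singleton games with $f_e(\delta)=\delta$ for all $e\in E$, under each of the following restrictions:
\begin{enumerate}
\item[(a)] Every player has type probability $p$, for any fixed $0<p<1$.
\item[(b)] One player has type probability $p$, for any fixed $0<p\le1$, and all others have type probability $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The problem is in \NP, since we can guess a profile and test every deviation of every agent. For hardness, let $q=p$ in case (a) and $q=0$ in case (b). In both cases $p>0$, $q<1$ and $q\le p$.

Given $X,Y,Z$ and $T$, take a resource $e_t$ for each $t\in T$, a resource $e_x$ for each $x\in X$, a \emph{sink} $e_0$, and a \emph{pool} $P$ of $2|T|+3$ further resources. All slopes are $1$. The players are as follows.
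\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l@{\qquad}c}
\hline
player $u$ & strategy set $S_u$ & $p_u$\\
\hline
a \emph{triple player} $u_t$ for each $t\in T$ & $\{e_t,e_{x(t)},e_0\}\cup P$ & $q$\\
an \emph{element player} $u_v$ for each $v\in Y\cup Z$ & $\{e_t : v\in t\}\cup\{e_0\}$ & $q$\\
three \emph{anchors} & $\{e_0\}$ & $q$\\
the \emph{hunter} $h$ & $P$ & $p$\\
\hline
\end{tabular}
\end{center}
This game can be built in polynomial time. We show that it has an equilibrium if and only if $T$ contains a perfect matching.

\medskip
First let $M$ be a perfect matching. For each $t=(x,y,z)\in M$, put $u_t^s$ on $e_x$ and put $u_y^s$ and $u_z^s$ on $e_t$. For each $t\notin M$, put $u_t^s$ on $e_t$. Put both agents of the hunter anywhere in $P$, and all remaining agents on $e_0$. The anchors have no choice, and the other agents are satisfied as well:
\begin{itemize}
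\item
The agents $u_t^s$ and $h^s$ pay $1$, the least possible cost.
\item
On every $e_t$ with $v\in t$, the agent $u_v^s$ finds exactly one agent of another player, and that agent has weight $1-q$. So all these resources cost her $2-q$, while $e_0$ costs at least $4$.
\item
The agent $h^m$ finds no selfish agent of another player in $P$, so she is indifferent by (M).
\item
The agents $u_t^m$ and $u_v^m$ find selfish weight $3(1-q)$ on $e_0$ and at most $2(1-q)$ on any other resource, so they are satisfied by (M).
\end{itemize}

Conversely, every equilibrium has the following three properties.
\begin{enumerate}
\item[(I)]
\emph{Each $u_t^s$ is alone.} Only $2|T|+2$ agents have access to $P$, so some pool resource is empty, and there she would pay $1$.
\item[(II)]
\emph{Each $u_t^s$ is on $e_t$ or $e_{x(t)}$.} By (I), she is not on $e_0$. If any of these agents were in $P$, then by (M) the agent $h^m$ would share a resource with one of them. As $p>0$, this contradicts (I).
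\item[(III)]
\emph{Each $u_v^s$ is on some $e_t$ with $v\in t$.} Such a resource is available to only two other players and so costs her at most $3$, while $e_0$ costs at least $4$.
\end{enumerate}
Let $M=\{t\in T : u_t^s \text{ is on } e_{x(t)}\}$, and recall that all $u_t^s$ and $u_v^s$ have weight $1-q>0$. By (I), the triples in $M$ have distinct first coordinates, so $|M|\le k$. For $v\in Y\cup Z$, take the triple $t\ni v$ given by (III). Then $u_t^s$ is not on $e_t$ by (I), so $t\in M$ by (II). Thus the at most $k$ triples of $M$ cover all $2k$ elements of $Y\cup Z$. Hence $|M|=k$ and no element is covered twice, so $M$ is a perfect matching.
\qed
\end{proof}

The pool and the hunter served only to enforce (I) and (II). If different slopes are allowed, these two properties can also be enforced with bounded degrees.

\begin{theorem}
\label{t:bounded}
Under each of the restrictions (a) and (b), the problem is \NP-complete for singleton games with linear latency functions in which every player has at most four strategies and every resource is available to at most three players. Under (b), three strategies per player suffice.
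\end{theorem}

\begin{proof}
\textsc{3-Dimensional Matching} stays \NP-complete if no element lies in more than three triples \cite[Problem SP1]{GJ79}. Take such an instance, with $T=\{t_1,\dots,t_\ell\}$, and define $q$ as before. Let $\beta=2-q$ and $\alpha_i=1+(i-1)(1-q)/\ell$, so that
$$
 1=\alpha_1<\alpha_2<\dots<\alpha_\ell<\beta\le2 .
$$
The resources $e_t$ and $e_x$ now have slope $\beta$. In place of the pool, we take resources $c_0,c_1,c_2$ with slopes $\frac12,1,1$ and resources $d_1,\dots,d_\ell$ with slopes $\alpha_1,\dots,\alpha_\ell$. The players are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l@{\qquad}c}
\hline
player $u$ & strategy set $S_u$ & $p_u$\\
\hline
$u_{t_i}$ for $1\le i\le\ell$ & $\{e_{t_i},e_{x(t_i)},d_i\}$ & $q$\\
$u_v$ for $v\in Y\cup Z$ & $\{e_t : v\in t\}$ & $q$\\
a \emph{guard} $g_1$ & $\{c_1,c_2,d_1\}$ & $q$\\
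a guard $g_i$ for $2\le i\le\ell$ & $\{d_{i-1},d_i\}$ & $q$\\
the hunter $h$ & $\{c_0,c_1,c_2\}$ & $p$\\
\hline
\end{tabular}
\end{center}
In case (a), each of these players except $h$ gets one more strategy. It is a sink of slope $5$, available only to her and to a new anchor, who has type probability $p$ and no other strategy. The degree bounds can be read off the table.

Consider a player $u$ in the table who has a sink. In any profile, the sink costs $u^s$ exactly $10$, and her other resources cost at most $2\cdot3$. The quantity in (M) is $5(1-q)$ on the sink and at most $2\cdot2(1-q)$ elsewhere. So the sink is never optimal for $u^s$ and is always the only optimal choice for $u^m$. In case (b), all malicious agents except $h^m$ have weight $0$. In both cases we may therefore disregard the sinks, the anchors and all malicious agents except $h^m$. Note that sharing a resource $e$ with one agent of weight $1-q$ costs $a_e\beta$.

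Given a perfect matching, place the agents $u_t^s$ and $u_v^s$ as before. Put each $g_i^s$ on $d_i$ and both agents of $h$ on $c_0$. Then $h^s$, $g_1^s$ and all $u_t^s$ are alone on a resource whose slope is the least available to them. For $i\ge2$, the agent $g_i^s$ pays $\alpha_i$ and would pay $\alpha_{i-1}\beta>\alpha_i$ on $d_{i-1}$. Each $u_v^s$ would pay $\beta^2$ on any of her resources, and $h^m$ is indifferent. So this is an equilibrium.

Conversely, consider an equilibrium. The agent $h^s$ is on $c_0$, where she pays $\frac12$. So one of $c_1,c_2$ holds no agent of $h$, and hence $g_1^s$ pays $1$ and is alone. She is not on $c_1$ or $c_2$, since by (M) the agent $h^m$ would be there too. Thus $g_1^s$ is alone on $d_1$.

Now suppose that $g_i^s$ is alone on $d_i$. Then $u_{t_i}^s$ and, if $i<\ell$, also $g_{i+1}^s$ are not on $d_i$, but each could move there and pay $\alpha_i\beta$. Their other resources have slopes above $\alpha_i$, so sharing one of those would cost more. Hence $u_{t_i}^s$ is alone on $e_{t_i}$ or $e_{x(t_i)}$, and $g_{i+1}^s$ is alone on $d_{i+1}$. By induction, (I) and (II) hold. Property (III) holds because $u_v^s$ is not on a sink. As in the proof of Theorem~\ref{t:main}, these three properties yield a perfect matching.
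\qed
\end{proof}

\section{Conclusion and Open Problems}

We have shown that one hunter and a pool of spare resources are enough to make pure equilibrium existence hard, even when all resources are identical. Two questions about the bounded-degree version are not settled by our constructions.
\begin{itemize}
\item
Theorem~\ref{t:main} has identical resources, and Theorem~\ref{t:bounded} has bounded degrees. Is the problem hard, in both cases (a) and (b), when the two restrictions are combined?
\item
Gairing~\cite{Gai08} asks whether the constants in the degree bounds can be lowered. Theorem~\ref{t:bounded} lowers one of them in case (b). What is the complexity when each player has only two strategies?
\end{itemize}

\end{document}
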